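# Entanglement between superconducting qubits and an arbitrary material body

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tardigrade placed in the capacitor of one of two superconducting qubits has been reported to be entangled with both. That inference treats the animal as a set of cold oscillators and gives the entanglement as a function of an unmeasured angle. Here we prove genuine tripartite entanglement without a model of the body's interior. The body may be any confined system of non-relativistic particles, with arbitrary interactions, coupling strength and size, at non-zero temperature. If the qubits have Bell fidelity $F$, then in every decomposition of the joint state the genuinely tripartite components have weight at least $2F-1$, up to an explicit error controlled by the work spent on preparation. The value $2F-1$ is optimal. With order-of-magnitude material constants, the reported $F=0.82$ gives a lower bound of about 0.4 to 0.6.

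---

In 1925 Thomas, Reiche and Kuhn found that the total absorption strength of an atom depends only on how many electrons it contains [1]. The forces between the particles decide where the spectral lines fall, but they drop out of the sum. The rule therefore holds for an animal just as it does for hydrogen.

Here we turn this rule into an entanglement criterion. Lee *et al.* placed a dormant tardigrade on a transmon qubit B, observed a frequency shift of $-8$ MHz, and prepared a Bell state with a second qubit A at a fidelity of 82% [2]. To infer entanglement with the animal they assumed harmonic charges, weak coupling, the rotating-wave approximation and a state confined to four dressed levels. Their entanglement quantifiers depend on a mixing angle $\theta$ that the data do not determine. We remove the first three assumptions, replace the fourth by a bound on free energy, and obtain a bound in which $\theta$ does not appear.

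Later analyses of the experiment also use oscillator models [3,4], as do standard results on entanglement with thermal baths [5]. Criteria for more general environments are known at zero temperature [6] and for pure dephasing from a product state [7]. The method of Krisnanda *et al.* needs no model of the inaccessible object [8], but it certifies discord and requires probes that do not interact directly, whereas A and B do. Unruh emphasised that fast oscillators become entangled with a slow system by following it adiabatically [9], and this is the mechanism at work here. To our knowledge it has not previously been proved for general interacting matter in a mixed state.

We set $\hbar=k_B=1$ and describe the qubits and the body T by

$$
H=H_{AB}+H_T+nX,\qquad H_T=\sum_i\frac{\mathbf p_i^2}{2m_i}+V. \tag{1}
$$

Here $n$ is the Cooper-pair number of B, restricted to unit-spaced values in $[-N,N]$. The circuit Hamiltonian $H_{AB}$ is finite-dimensional and includes the higher transmon levels and the capacitive coupling between the qubits. We use only the fact that the current $I=i[H_{AB},n]$ cannot exceed its critical value, $\|I\|\le E_J$, with $E_J$ the Josephson energy.

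The potential $V$ depends on the positions and spins of the body's particles. The function $X$ of their positions is their electrostatic energy in the field of one Cooper pair. Both are arbitrary, apart from regularity conditions listed in the Supplementary Information (SI). Equation (1) covers Coulomb matter, and also the model of Ref. [2] with its counter-rotating terms restored.

The sum rule is the identity

$$
K:=[X,[H_T,X]]=\sum_i\frac{|\nabla_iX|^2}{m_i}, \tag{2}
$$

from which $V$ is absent. Given a joint state $\rho$, choose any $\kappa,\xi>0$ and any real $x_0$, and let

$$
q=\Pr{}_\rho\big(K<\kappa\ \text{ or }\ |X-x_0|>\xi\big). \tag{3}
$$

Thus $q$ is small when enough electrons sit in the field and the body's voltage noise is limited. Nothing else about the body enters our main result.

Some restriction on the preparation is unavoidable, since a Bell pair times any state of the body is a legitimate quantum state. Let $\gamma=\mathrm e^{-\beta H}/Z$ be the Gibbs state of the coupled system. For $0<\tau\le\beta/2$ define

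$$
W_\tau(\rho)=\frac1{2\tau}\ln\big\|\gamma^{-\tau/\beta}\rho\,\gamma^{-\tau/\beta}\big\|_\alpha,\qquad \frac1\alpha=1-\frac{2\tau}\beta, \tag{4}
$$

where $\|\cdot\|_\alpha$ is the Schatten norm. This is the Rényi free energy of $\rho$ in excess of equilibrium [10,11]. We say that $\rho$ has *work budget* $W$ if $W\ge4/\beta$ and $W_{2/W}(\rho)\le W$.

The excess vanishes at equilibrium, so the large thermal energy of a macroscopic body is not counted. Thermal noise does not increase it, and an analytic microwave pulse adds an amount independent of the body (see SI).

A pure state is genuinely tripartite entangled if it factorises across none of the cuts A|BT, B|AT and AB|T. Let $p(\rho)$ be the infimum of the total weight of such states over all pure-state decompositions of $\rho$ [12]. Let $F=\langle\Psi|\rho_{AB}|\Psi\rangle$, where $|\Psi\rangle$ is a Bell state on any two levels of each circuit.

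**Theorem 1.** *Every state with work budget $W$ satisfies*

$$
p(\rho)\ \ge\ p_0:=2F-1-q-2\varepsilon,\qquad \varepsilon^2=\frac{8\,\xi\,W(NW+E_J)}{\kappa}. \tag{5}
$$

*In particular, $\rho$ is genuinely tripartite entangled whenever $p_0>0$.*

The proof compares two rates. If the body is uncorrelated with an uncertain charge, its electrons immediately accelerate in response to that charge, at a rate fixed by Eq. (2). On the other hand, in every decomposition of a state with budget $W$, the components evolve on average at a rate of at most order $W$. Components that factorise across AB|T must therefore have nearly definite charge. Their Bell fidelity can then barely exceed $1/2$, and components that factorise across the other cuts cannot exceed it at all. The remaining fidelity must come from genuinely tripartite states.

The weight $p$ says what fraction of the state is entangled. To say how strongly, we use the geometric measure $E_G$ of genuine tripartite entanglement [13].

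**Theorem 2.** *Under the same hypothesis, if $p_0>0$ then*

$$
E_G(\rho)\ \ge\ \left(\frac{p_0}{2+2\sqrt{\Gamma/\kappa}}\right)^{4}, \tag{6}
$$

*provided the root-mean-square quantity $\Gamma$ of Eq. (S9) is finite.*

A body consisting of one oscillator of frequency $\Omega$ shows how far these bounds can go. Let $\Omega\to\infty$ at fixed static polarisability. For each $F\in[1/2,1]$ the SI constructs states with a fixed budget and limiting fidelity $F$, for which $q,\varepsilon\to0$ and $p\to2F-1$. Hence no larger function of $F$ can replace $2F-1$ in Eq. (5).

For $F>1/2$ the same states have $E_G$ of order $1/\Omega$, which is the order given by Eq. (6). The frequency shift stays finite in this limit. The shift and the fidelity alone therefore imply no positive lower bound on $E_G$, and a further parameter such as $\Gamma$ is necessary.

We now estimate Eq. (5) for the tardigrade. The measured shift, a typical transmon charging energy and the electron density of organic matter give $q\approx0.01$ and $\xi/\kappa\approx3.4\times10^{-26}\,\mathrm{Hz}^{-2}$, with energies expressed as cyclic frequencies (see SI). For $F=0.82$ and $N=5$ we find:

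| Preparation | $W$ | $\varepsilon$ | $p_0$ |
|---|---|---|---|
| Any state of the four dressed levels, as assumed in Ref. [2] | 7 GHz | 0.009 | 0.61 |
| Equilibrium below 1 K, then up to three $\pi$ pulses and any thermal noise | 100 GHz | 0.12 | 0.39 |

The first bound stays positive even if $\xi/\kappa$ is a thousand times larger. These entries are estimates, because $\xi$, $\kappa$ and $W$ were not measured. The theorems do not depend on them.

We conclude by returning to the sum rule. Because it ignores the forces inside a body, the entanglement it certifies is equally present for an animal and for a grain of sand, and it carries no biological meaning. It can also be faint: the natural scale of $E_G$ for a single electronic mode is $10^{-9}$ here. Our argument is not a Bell test, and it relies on Eq. (1). As in Ref. [2], the substrate enters only as a fixed capacitance, and its direct interaction with the animal is omitted. Within that description, entanglement with the animal can be established without knowing its spectrum or its internal dynamics.

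## References

1. W. Kuhn, Z. Phys. **33**, 408 (1925); F. Reiche and W. Thomas, Z. Phys. **34**, 510 (1925).
2. K. S. Lee *et al.*, arXiv:2112.07978 (2021); published as New J. Phys. **24**, 123024 (2022). We quote the data of the 2021 preprint.
3. V. Vedral, arXiv:2112.15166.
4. B. J. Mathew, S. Srivastava and A. Shaji, arXiv:2402.09618.
5. J. Eisert and M. B. Plenio, Phys. Rev. Lett. **89**, 137902 (2002); S. Hilt and E. Lutz, Phys. Rev. A **79**, 010101 (2009).
6. A. N. Jordan and M. Büttiker, Phys. Rev. Lett. **92**, 247901 (2004).
7. K. Roszak and Ł. Cywiński, Phys. Rev. A **92**, 032310 (2015).
8. T. Krisnanda, M. Zuppardo, M. Paternostro and T. Paterek, Phys. Rev. Lett. **119**, 120402 (2017).
9. W. G. Unruh, *False loss of coherence*, arXiv:1110.2199.
10. F. Brandão, M. Horodecki, N. Ng, J. Oppenheim and S. Wehner, Proc. Natl. Acad. Sci. USA **112**, 3275 (2015).
11. M. Müller-Lennert *et al.*, J. Math. Phys. **54**, 122203 (2013); S. Beigi, J. Math. Phys. **54**, 122202 (2013); in infinite dimensions, A. Jenčová, Ann. Henri Poincaré **19**, 2513 (2018).
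12. M. Lewenstein and A. Sanpera, Phys. Rev. Lett. **80**, 2261 (1998).
13. T.-C. Wei and P. M. Goldbart, Phys. Rev. A **68**, 042307 (2003).
14. J. Maldacena, S. H. Shenker and D. Stanford, J. High Energy Phys. **08**, 106 (2016).
15. T. Kuwahara and K. Saito, Phys. Rev. X **12**, 021022 (2022).
16. O. Kübler and H. D. Zeh, Ann. Phys. (N.Y.) **76**, 405 (1973).
17. J. Koch *et al.*, Phys. Rev. A **76**, 042319 (2007).

---

# Supplementary Information

## I. The body and its observables

We assume the following regularity conditions.

- $H_T$ is self-adjoint, and $\operatorname{Tr}\mathrm e^{-sH_T}<\infty$ for all $s>0$.
- The momenta are bounded relative to $H_T$, and $X$ is so with arbitrarily small relative bound.
- $X$ has bounded continuous first and second derivatives. Multiplication by a bounded function with such derivatives preserves the domain of $H_T$.

All functions are symmetric under exchange of identical particles. These conditions hold for electrons and nuclei in a box, and for finitely many oscillators with $X$ linear. They imply $\operatorname{Tr}\mathrm e^{-sH}<\infty$ for all $s>0$.

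We need a bounded version of $X$. Fix a smooth non-decreasing function $f_0$ with compactly supported derivative, such that $f_0'=1$ on $[-1,1]$ and $|f_0|\le1.08$. Put $f(x)=\xi f_0((x-x_0)/\xi)$ and

$$
Y=f(X),\qquad P=i[H_T,Y]=\sum_i\frac{\mathbf p_i\cdot\nabla_iY+\nabla_iY\cdot\mathbf p_i}{2m_i}.
$$

Since $Y$ commutes with $X$, we also have $P=i[H,Y]$. Let $\chi$ project onto the configurations with $K\ge\kappa$ and $|X-x_0|\le\xi$, so that $\operatorname{Tr}\rho\chi=1-q$. The canonical commutation relations and the bound on $f_0$ give

$$
K':=i[P,X]=Kf'(X)\ \ge\ \kappa\chi,\qquad \mathrm e^2\|Y\|\le8\xi. \tag{S1}
$$

## II. Work budget of the preparation

Equation (4) equals $\beta^{-1}D_\alpha(\rho\|\gamma)$, where $D_\alpha$ is the sandwiched Rényi divergence. We use three known facts for $1<\alpha\le\infty$ [11]. The divergence is non-decreasing in $\alpha$. It cannot increase when one channel acts on both arguments. Finally, $D_\infty(\rho\|\gamma)=\ln\inf\{c:\rho\le c\gamma\}$.

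*Low-energy states.* If $\rho\le\mathrm e^{\beta W}\gamma$, these facts give $W_\tau(\rho)\le W$ for every $\tau$. Measure energies from the ground state. A state supported on energies up to $E$ obeys $\rho\le Z\mathrm e^{\beta E}\gamma$, so $W_\tau\le E+\beta^{-1}\ln Z$. Taking the reference $\beta$ large, such a state has any budget $W>E$.

*Noise.* A channel that preserves $\gamma$, which is what we mean by thermal noise, cannot increase $W_\tau$. By the triangle inequality, a mixture of states with $W_\tau\le W$ also has $W_\tau\le W$. This covers random pulse errors.

*Pulses.* Consider a drive $u(t)O$ with $O$ bounded and Hermitian. Let $u$ be real on the real axis and analytic near the strip $|\operatorname{Im}t|\le\tau$, with a common integrable bound on horizontal lines. A Gaussian pulse is an example. For real $s$, its interaction-picture propagator $U$ obeys

$$
\mathrm e^{isH}U\mathrm e^{-isH}=\mathcal T\exp\Big[-i\int u(t-s)\,\mathrm e^{itH}O\,\mathrm e^{-itH}dt\Big].
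$$

The Dyson series on the right is analytic in $s$. Comparing matrix elements between eigenvectors of $H$ extends the identity to $s=-i\tau$. Only the imaginary part of $u$ changes norms, so Grönwall's inequality gives

$$
\|\mathrm e^{\tau H}U\mathrm e^{-\tau H}\|\le\exp\Big[\|O\|\int|\operatorname{Im}u(t+i\tau)|\,dt\Big].
$$

Inserting this in Eq. (4),

$$
W_\tau(U\rho U^\dagger)\le W_\tau(\rho)+\frac{\|O\|}{\tau}\int|\operatorname{Im}u(t+i\tau)|\,dt. \tag{S2}
$$

## III. Decompositions of the tripartite density matrix

Write $\rho=\sum_kw_k|k\rangle\langle k|$ for an arbitrary decomposition into unit vectors. The sum may be an integral. Let $\langle O\rangle_k$ denote the expectation in $\mathrm e^{-itH}|k\rangle$. Unless stated otherwise, it and its time derivatives are evaluated at $t=0$.

Analyticity in imaginary time has been used to bound chaos [14] and the range of thermal entanglement [15]. We apply it to the individual components of $\rho$.

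**Lemma 1.** *If $\rho$ has work budget $W$, then for every decomposition and every bounded Hermitian $O$,*

$$
\sum_kw_k\big|\partial_t^j\langle O\rangle_k\big|\le\frac{\mathrm e^2}2W^j\|O\|,\qquad j=1,2. \tag{S3}
$$

*Proof.* Put $\tau=2/W$ and $a=\tau/\beta$. The hypothesis says that

$$
\|\gamma^{-a}\rho^{1/2}\|_{2\alpha}=\mathrm e^{\tau W_\tau(\rho)}\le\mathrm e^2.
$$

Hence $H^2\rho^{1/2}=(H^2\gamma^a)(\gamma^{-a}\rho^{1/2})$ is Hilbert–Schmidt, and $\sum_kw_k\|H^2k\|^2<\infty$. The derivatives in Eq. (S3) therefore exist for almost all $k$ and are summable.

Fix $j$, let $\eta_k$ be the sign of $\partial_t^j\langle O\rangle_k$, and put $\sigma=\sum_kw_k\eta_k|k\rangle\langle k|$. Since $-\rho\le\sigma\le\rho$, we can write $\sigma=\rho^{1/2}M\rho^{1/2}$ with $\|M\|\le1$. The exponents satisfy $\frac1{2\alpha}+\frac12+a=1$, so Hölder's inequality gives

$$
\|\gamma^{-a}\sigma\gamma^{a}\|_1\le\|\gamma^{-a}\rho^{1/2}\|_{2\alpha}\,\|\rho^{1/2}\|_2\,\|\gamma^a\|_{1/a}\le\mathrm e^2. \tag{S4}
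$$

Let $\Pi_L$ project onto the lowest $L$ eigenvectors of $H$, and define

$$
h_L(z)=\operatorname{Tr}\big[O\,\mathrm e^{-izH}\Pi_L\sigma\Pi_L\,\mathrm e^{izH}\big].
$$

This finite sum of exponentials is analytic and bounded on $|\operatorname{Im}z|\le\tau$. Equation (S4) and its adjoint give $|h_L|\le\mathrm e^2\|O\|$ on both boundary lines. By the three-lines theorem the same bound holds inside. Cauchy's estimate then gives

$$
|h_L^{(j)}(0)|\le\frac{j!\,\mathrm e^2\|O\|}{\tau^j}=\frac{\mathrm e^2}2W^j\|O\|,\qquad j=1,2.
$$

As $L\to\infty$, $h_L^{(j)}(0)$ tends to the left side of Eq. (S3) by dominated convergence. ∎

The next step is a short-time expansion about a product state, in the spirit of Ref. [16].

**Lemma 2.** *Suppose $\rho$ has work budget $W$. Let $S$ be the set of components of the form $|k\rangle=|\psi_k\rangle_{AB}|\phi_k\rangle_T$. Let $v_k$ be the variance of $n$ in $\psi_k$, and let $t_k=\langle\chi\rangle_k$. Then*

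$$
\sum_{k\in S}w_kv_kt_k\le\varepsilon^2. \tag{S5}
$$

*Proof.* Fix $k\in S$ in the domain of $H^2$ and drop its label. Define the constants $c=\langle\psi|n|\psi\rangle$ and $\iota=\langle\psi|I|\psi\rangle$, and put $\tilde n=n-c$. At all times,

$$
\partial_t\langle Y\rangle=\langle P\rangle,\qquad \partial_t\langle\tilde nY\rangle=\langle IY\rangle+\langle\tilde nP\rangle. \tag{S6}
$$

Since $\tilde nP$ is symmetric and bounded relative to $H$, we have $\partial_t\langle\tilde nP\rangle=i\langle Hk|\tilde nPk\rangle+\text{c.c.}$ at $t=0$. There the state factorises, and the three terms of $H$ contribute as follows.

- $H_{AB}$ gives $\iota\langle P\rangle$.
- $H_T$ gives zero, because $\langle\psi|\tilde n|\psi\rangle=0$.
- $nX$ gives $\langle\psi|n\tilde n|\psi\rangle\langle i[X,P]\rangle=-v\langle K'\rangle$.

Combining these with Eq. (S6) gives $v_k\langle K'\rangle_k=G_k$, where

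$$
G_k=-\partial_t^2\langle nY\rangle_k+c_k\,\partial_t^2\langle Y\rangle_k+\partial_t\langle IY\rangle_k+\iota_k\,\partial_t\langle Y\rangle_k. \tag{S7}
$$

The operators $nY$, $Y$ and $IY$ are bounded, Hermitian and independent of $k$. Also $|c_k|\le N$ and $|\iota_k|\le E_J$. Lemma 1 and Eq. (S1) yield

$$
\sum_{k\in S}w_k|G_k|\le\mathrm e^2\|Y\|\,W(NW+E_J)\le\kappa\varepsilon^2. \tag{S8}
$$

Since $\langle K'\rangle_k\ge\kappa t_k$, Eq. (S5) follows. ∎

**Lemma 3.** *Every pure state $\psi$ of AB with charge variance $v$ satisfies*

$$
|\langle\Psi|\psi\rangle|^2\le\tfrac12+\min\{\sqrt v,\tfrac12\}.
$$

*Proof.* Let $Q$ project onto the most probable charge value, and let $r=\|Q\psi\|^2$. Distinct charges differ by at least one. For two independent outcomes $n,n'$ we thus have $v=\frac12\mathbb E(n-n')^2\ge\frac12\Pr(n\ne n')$.

If $r\le1/2$, then $\Pr(n=n')\le1/2$. Hence $v\ge1/4$ and the claim is trivial.

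If $r>1/2$, then $v\ge r(1-r)$. The reduced state of $\Psi$ on B has eigenvalues at most $1/2$, so $\mu=\|Q\Psi\|^2\le1/2$. Therefore

$$
|\langle\Psi|\psi\rangle|\le\sqrt{r\mu}+\sqrt{(1-r)(1-\mu)}\le\frac{\sqrt r+\sqrt{1-r}}{\sqrt2},
$$

because the middle expression increases with $\mu$ for $\mu\le r$. The square of the right side is $\frac12+\sqrt{r(1-r)}$. ∎

## IV. Entanglement quantifiers

*Proof of Theorem 1.* Take any decomposition, let $p$ be the weight of its genuinely tripartite components, and let $F_k$ be the Bell fidelity of component $k$.

A component that factorises across A|BT or B|AT has a product reduced state on AB, so $F_k\le1/2$. For $k\in S$, Lemma 3 gives

$$
F_k-\tfrac12\le t_k\sqrt{v_k}+\tfrac12(1-t_k).
$$

By the Cauchy–Schwarz inequality and Lemma 2, $\sum_Sw_kt_k\sqrt{v_k}\le\varepsilon$. Also $\sum_kw_k(1-t_k)=q$. The genuinely tripartite components have $F_k\le1$. Summing over all components,

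$$
F-\tfrac12\le\tfrac p2+\varepsilon+\tfrac q2,
$$

which is Eq. (5). ∎

For a pure state $k$, let $1-s_k$ be its largest squared overlap with a state that factorises across one of the three cuts. The geometric measure $E_G(\rho)$ is the infimum of $\bar s=\sum_kw_ks_k$ over decompositions.

For Theorem 2 we assume that the acceleration $R=i[H_T,P]$ is defined on the components of $\rho$ and has a finite second moment. For Coulomb matter this calls for nuclei of finite size, which Theorem 1 did not need. With $\|O\|_\rho=(\operatorname{Tr}\rho O^2)^{1/2}$, put

$$
\Gamma=4\big(E_J\|P\|_\rho+N\|R\|_\rho+N^2\|K'\|_\rho\big). \tag{S9}
$$

*Proof of Theorem 2.* Take any decomposition, and now let $S$ contain the components whose optimal cut is AB|T. For $k\in S$ let $\psi_k$ be the leading Schmidt vector on AB, and define $c_k,\iota_k,v_k,\tilde n$ from it as before.

The projector $\Pi=|\psi_k\rangle\langle\psi_k|$ satisfies $\|(1-\Pi)k\|^2=s_k$. A circuit operator $O$ with $\Pi O\Pi=0$ can be written $O=(1-\Pi)O+\Pi O(1-\Pi)$. Hence, for any observable $B$ of the body,

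$$
|\langle OB\rangle_k|\le2\sqrt{s_k}\,\|O\|\,\|Bk\|. \tag{S10}
$$

The Heisenberg equation reads

$$
i[H,\tilde nP]=IP+\tilde nR-\tilde nnK'=\iota_kP-v_kK'+\Delta_k,
$$

where

$$
\Delta_k=(I-\iota_k)P+\tilde nR-(\tilde nn-v_k)K'.
$$

Together with Eq. (S6), this gives $v_k\langle K'\rangle_k=G_k+\langle\Delta_k\rangle_k$.

The three circuit operators in $\Delta_k$ have zero mean in $\psi_k$, and their norms are at most $2E_J$, $2N$ and $2N^2$. Equation (S10) and the Cauchy–Schwarz inequality give $\sum_Sw_k|\langle\Delta_k\rangle_k|\le\Gamma\sqrt{\bar s}$. The bound (S8) did not use factorisation, so

$$
\sum_{k\in S}w_kv_kt_k\le\varepsilon^2+\frac\Gamma\kappa\sqrt{\bar s}.
$$

Each component lies at trace distance $\sqrt{s_k}$ from its nearest factorised state, so their Bell fidelities differ by at most $\sqrt{s_k}$. Repeating the summation in the proof of Theorem 1,

$$
F-\tfrac12\le\sqrt{\bar s}+\tfrac q2+\varepsilon+\sqrt{\Gamma/\kappa}\;\bar s^{1/4}.
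$$

Since $\sqrt{\bar s}\le\bar s^{1/4}$, we obtain $p_0/2\le(1+\sqrt{\Gamma/\kappa})\,\bar s^{1/4}$. This is Eq. (6). ∎

## V. States that attain the bounds

Take

$$
H_{AB}=H_A+H_B,\qquad H_T=\Omega b^\dagger b,\qquad X=g(b+b^\dagger),\qquad g^2=E_r\Omega.
$$

Then $K=2E_r\Omega^2$ is a constant, which we use as $\kappa$. Fix $E_r>0$ and $\beta$, and let $\Omega\to\infty$.

Conjugation by $D=\exp[(g/\Omega)\,n(b^\dagger-b)]$ turns the Hamiltonian of BT into

$$
DH_BD^\dagger-E_rn^2+\Omega b^\dagger b.
$$

The first two terms are uniformly bounded, and $D\to1$ strongly. Eigenvectors of bounded energy therefore have $\|b^\dagger b\,k\|=O(1/\Omega)$ in this frame. The low spectrum converges to that of $H_B-E_rn^2$, so the frequency shift has a finite limit, and $Z$ stays bounded.

Choose $H_B$ so that the two lowest levels $|0\rangle,|1\rangle$ of $H_B-E_rn^2$ are non-degenerate. The two lowest dressed states $|g\rangle,|e\rangle$ of BT then converge to these levels times the vacuum. With $|0\rangle,|1\rangle$ also denoting two eigenstates of $H_A$, put

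$$
\rho=\lambda|\Phi\rangle\langle\Phi|+(1-\lambda)|0,e\rangle\langle0,e|,\qquad|\Phi\rangle=\frac{|0,e\rangle+|1,g\rangle}{\sqrt2}.
$$

By Section II this state has a budget independent of $\Omega$. Its fidelity tends to $(1+\lambda)/2$. Its second component factorises across A|BT, so $p(\rho)\le\lambda$.

Since $\langle X^2\rangle=O(\Omega)$, the choice $x_0=0$, $\xi=\Omega$ gives $q=O(1/\Omega)$ and $\varepsilon^2=O(1/\Omega)$. Thus $p_0\to\lambda$, and Eq. (5) becomes an equality in the limit.

The geometric measure is at most the probability that the bare oscillator is excited. This is $O(1/\Omega)$, because $(g/\Omega)^2=E_r/\Omega$. For the converse, let $\lambda>0$ and take $\xi$ to be a large fixed multiple of $g$, so that $p_0$ stays bounded away from zero. With $\dot X=ig\Omega(b^\dagger-b)$,

$$
P=\tfrac12\{\dot X,f'(X)\},\qquad R=-\Omega^2Xf'(X)+\tfrac14\{\dot X,\{\dot X,f''(X)\}\}.
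$$

As $\langle(b^\dagger b)^2\rangle$ is bounded, $\Gamma=O(g\Omega^2)$ and $\Gamma/\kappa=O(\sqrt\Omega)$. Equation (6) then gives $E_G\ge\text{const}/\Omega$.

## VI. Dielectric estimates

This section supplies approximate inputs for the table and is not used in the proofs.

*Circuit.* We assume a typical charging energy $E_C=0.2$ GHz. The transmon relation $f_B=\sqrt{8E_JE_C}-E_C$ [17], with the reported $f_B=3.271$ GHz, gives $E_J\approx7.5$ GHz and a charge matrix element $n_{01}\approx1$. Following Ref. [2], we attribute the shift $\delta=8$ MHz to the animal. The body then lowers the electrostatic energy of one Cooper pair by

$$
E_r=\frac{8E_C\,\delta}{f_B-E_C}\approx4\ \text{MHz}.
$$

*Sum rule.* Let $U_0$ be the vacuum field energy of one Cooper pair within the body's volume. For uniform electron density, Eq. (2) gives $\langle K\rangle=2U_0\omega_p^2$, where $\omega_p\approx20$ eV is the plasma energy of matter at 1 g/cm³. Depolarisation only reduces the response, so $E_r\le(\epsilon_r-1)U_0$. Define $\Omega$ by $\langle K\rangle=2E_r\Omega^2$. The reported permittivity $\epsilon_r\approx4$ then gives $\Omega\gtrsim\omega_p/\sqrt3\approx2.8\times10^{15}$ Hz.

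We take $\kappa=\langle K\rangle/2$. Since $K$ is a sum over more than $10^{17}$ electrons, we neglect the probability that $K<\kappa$.

*Noise.* The fluctuation–dissipation theorem gives $\operatorname{Var}X=\int J(\nu)\coth(\beta\nu/2)\,d\nu$, where the absorption spectrum $J$ obeys $\int J/\nu=E_r$ and $\int\nu J=E_r\Omega^2$. The Cauchy–Schwarz inequality and $\coth x\le1+1/x$ imply

$$
\operatorname{Var}X\le E_r(\Omega+2/\beta)\approx E_r\Omega.
$$

Here we equate the static and microwave polarisabilities, and we use this equilibrium value for the prepared state. Taking $\xi=10\sqrt{E_r\Omega}$ gives $q\approx0.01$ by Chebyshev's inequality, and

$$
\xi/\kappa=10\,E_r^{-1/2}\,\Omega^{-3/2}\lesssim3.4\times10^{-26}\ \mathrm{Hz}^{-2}.
$$

*Preparation.* The four dressed levels span about 6.3 GHz, so Section II allows $W=7$ GHz. For a long resonant $\pi$ pulse coupled to the charge, the increment in Eq. (S2) is about $2Nf_B/n_{01}\approx33$ GHz. Three such pulses fit within $W=100$ GHz, for which $W\ge4/\beta$ holds up to 1.2 K.

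*Fidelity.* We identify $F$ with the tomographic value $F_d=0.82$, which refers to dressed levels. In the model of Ref. [2], projecting the bare Bell state times the oscillator vacuum onto those levels gives

$$
\sqrt F\ge\sqrt{F_d}-\frac{1-\cos(\theta/2)}{\sqrt2}.
$$

Any loss of fidelity from this identification is thus of second order in the mixing angle.
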